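\documentclass[12pt]{amsart}
\usepackage[left=2cm,top=3cm,right=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\PV}{\textnormal{P.V.}}
\newcommand{\norm}[2][]{\left\|{#2}\right\|_{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal regularity for an isotropically censored operator]{Optimal boundary regularity for an isotropically censored nonlocal operator}
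\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal regularity in the Dirichlet problem for Chan's operator of order $2s$, which averages over the largest ball contained in the domain. Schauder estimates hold near the boundary below a critical order $\gamma_*(n,s)\in(4,\infty)$, the real part of a complex zero of an explicit function. For smooth data, solutions are $C^{\gamma_*}$ near the boundary and in general no better. In the whole domain the critical order is $1+2s$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting and the operator}

Fix $n\ge1$ and $s\in(0,1)$. For an open set $U\subsetneq\R^n$, put $d_U(x)=\dist(x,\R^n\setminus U)$. In \cite{Chan}, Chan introduced the operator
\[
\cL_U u(x)=C_{n,s}\,d_U(x)^{2s-2}\,\PV\int_{B_{d_U(x)}(x)}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
\qquad C_{n,s}=\frac{4n(1-s)}{|\bS^{n-1}|}.
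\]
If $\nu$ denotes the measure $C_{n,s}|y|^{-n-2s}\,dy$ on $B_1$, then $\int y_n^2\,d\nu=2$ and
\begin{equation}\label{eq:op}
\cL_Uu(x)=\frac{1}{2d_U(x)^2}\int_{B_1}\bigl[2u(x)-u(x+d_U(x)y)-u(x-d_U(x)y)\bigr]\,d\nu(y).
\end{equation}
Three features of this operator govern the regularity of solutions.
\begin{itemize}
\item It has order $2s$ in the interior, but it scales like the Laplacian.
\item The radius $d_U$ is only Lipschitz, however smooth the bounded domain $U$ may be.
\item In the half space $\R^n_+=\{x_n>0\}$ one has $\cL_{\R^n_+}x_n^p=-\psi(p)x_n^{p-2}$ for $\Re p>0$, where
\begin{equation}\label{eq:psi}
\psi(p)=\frac12\int_{B_1}\bigl[(1+y_n)^p+(1-y_n)^p-2\bigr]\,d\nu(y).
\end{equation}
A non-real zero $a+ib$ of $\psi$ therefore produces the oscillating solution $x_n^a\cos(b\log x_n)$.
\end{itemize}

Throughout, $\Omega$ is a bounded domain of class $C^{1,\alpha}$ for some $\alpha>0$, $d=d_\Omega$, and $\Omega_\eta=\{x\in\Omega:d(x)<\eta\}$. For $\beta=k+\alpha$ with $k\ge0$ an integer and $\alpha\in(0,1]$, we write $C^\beta$ for $C^{k,\alpha}$. In particular, $C^2$ stands for $C^{1,1}$. By $C^0$ we mean $L^\infty$, and $C^{2s+}$ is the class of functions that are locally $C^\beta$ for some $\beta>2s$. Constants depend only on $n$, $s$, $\Omega$ and the exponents involved. Functions may be complex valued.

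\subsection{Main results}

As in \cite{Chan}, a solution of
\begin{equation}\label{eq:main}
\begin{cases}
\cL_\Omega u=f&\text{ in }\Omega,\\
u=g&\text{ on }\p\Omega
\end{cases}
\end{equation}
is a function $u\in C^{2s+}(\Omega)\cap C(\overline\Omega)$ satisfying both conditions pointwise. For existence and uniqueness, see Proposition \ref{prop:exist}. The main theorem of \cite{Chan} states that if $\Omega$ is $C^{1,1}$, $g=0$ and $f\in C^{(1+\alpha-2s)_+}$, then $u\in C^{1,\alpha}(\overline\Omega)$, provided $\alpha$ is smaller than an unspecified $\alpha_0(s)\in(0,1)$. The question of higher regularity is left open there. Its answer involves the following number.

\begin{prop}[The critical exponent]\label{prop:zeros}
The set $Z=\{p\in\mathbb C:\Re p>0,\ \psi(p)=0\}$ is infinite, and has finitely many points in each vertical strip. All these zeros are simple. The only one with $\Re p\le4$, and the only real one, is $p=1$. Hence
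\[
\gamma_*=\gamma_*(n,s):=\min\{\Re p:\ p\in Z,\ p\ne1\}
\]
satisfies $4<\gamma_*<\infty$. Moreover, $\gamma_*\to\infty$ as $s\to1$.
\end{prop}

\begin{thm}[Optimal regularity]\label{thm:main}
Let $\gamma>1$ be a non-integer and let $\Omega$ be of class $C^\gamma$. Suppose $u$ solves \eqref{eq:main}, and
\[
K:=\norm[C^{(\gamma-2s)_+}(\overline\Omega)]{f}+\norm[C^\gamma(\p\Omega)]{g}<\infty.
\]
\begin{enumerate}
\item If $\gamma\le1+2s$, then $\norm[C^\gamma(\overline\Omega)]{u}\le CK$.
\item If $1+2s<\gamma<\gamma_*$ and $\Omega$ is also $C^{1,1}$ (which is automatic for $\gamma>2$), then $\norm[C^\gamma(\overline{\Omega_\eta})]{u}\le CK$.
\item If $\gamma>\gamma_*$, then $\norm[C^{\gamma_*}(\overline{\Omega_\eta})]{u}\le CK$.
\end{enumerate}
Here $C$ and $\eta>0$ depend only on $n,s,\gamma$ and $\Omega$.
\end{thm}

In the setting of \cite{Chan}, this gives $C^{1,\alpha}$ regularity for every $\alpha\in(0,1)$ near the boundary, and for every $\alpha\in(0,1)$ with $\alpha\le2s$ in all of $\overline\Omega$. The latter holds already in $C^{1,\alpha}$ domains. There is no smooth domain in which either threshold can be raised.

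\begin{thm}[Sharpness]\label{thm:sharp}
For every bounded smooth domain $\Omega$ there is $f\in C_c^\infty(\Omega)$ such that the solution of \eqref{eq:main} with $g=0$ has both of the following properties.
\begin{enumerate}
\item $u\notin C^\sigma(\overline\Omega\cap B_r(z))$ for every $\sigma>\gamma_*$, every $z\in\p\Omega$ and every $r>0$.
\item $u\notin C^\sigma_{\rm loc}(\Omega)$ for every $\sigma>1+2s$.
\end{enumerate}
\end{thm}

Both theorems rest on a pointwise expansion that remains valid beyond $\gamma_*$. Call $\gamma\in(1,\gamma_*+1)$ \emph{admissible} if it is neither an integer nor the real part of a point of $Z$. Put $Z_\gamma=\{p\in Z:1<\Re p<\gamma\}$, which is empty for $\gamma<\gamma_*$. For $z\in\p\Omega$ let
\[
\omega_z(x)=d(x)^{\gamma-2}\quad\text{if }\gamma<2,\qquad\omega_z(x)=|x-z|^{\gamma-2}\quad\text{if }\gamma>2.
\]

\begin{thm}[Boundary expansion]\label{thm:expand}
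Let $\gamma$ be admissible, let $\Omega$ be of class $C^\gamma$, and let $u$ solve \eqref{eq:main} with $g=0$. Let $z\in\p\Omega$. Suppose that $|f-Q|\le K\omega_z$ in $\Omega$, where $Q$ is a polynomial of degree less than $\gamma-2$ (zero if $\gamma<2$) with coefficients bounded by $K$. Then there are a polynomial $P_z$ of degree less than $\gamma$ and numbers $a_p(z)$ such that
\[
\Bigl|u-P_z-\sum_{p\in Z_\gamma}a_p(z)\,d^{\,p}\Bigr|\le CK|x-z|^\gamma,
\qquad|f-\cL_\Omega P_z|\le CK\omega_z\qquad\text{in }\Omega.
\]
The numbers $a_p(z)$ and the coefficients of $P_z$ are bounded by $CK$, and $C$ does not depend on $z$.
\end{thm}

\subsection{Main ideas}

The operator is an average of spherical means. Thus harmonic functions solve the homogeneous equation, which removes $g$, and superharmonic functions are super-solutions, which gives a barrier in $C^{1,\alpha}$ domains.

In the half space, a solution of polynomial growth is a polynomial in the tangential variables. For functions of $x_n$ alone, the equation is a convolution in $\log x_n$ with symbol $\psi$. This classifies the solutions of growth less than $\gamma_*+1$ (Proposition \ref{prop:Liouville}). We correct these solutions for the curvature of $\p\Omega$, and a blow-up argument then gives Theorem \ref{thm:expand}. Every ball of interaction touches $\p\Omega$, so higher interior estimates require regularity up to the boundary. We therefore prove the two together, gaining at most $2s$ derivatives at a time.

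The zeros of $\psi$ are studied in Appendix \ref{app:psi}. Their simplicity excludes terms $d^{\,p}\log d$, and this is why the endpoint $\gamma_*$ is attained. It follows from two exact formulas, which express $\psi$ and essentially $\psi'$ through quotients of Gamma functions.

\subsection{Related works}

The closest work is \cite{Chan}. From it we take the action on powers of $x_n$, the reduction of interior estimates to $\Ds$, and the use of tangential differences. Svinger \cite{Svinger} treats a symmetrized version of the kernel for $s>\frac12$, for which solutions behave like $d^{2s-1}$. Variational problems with shrinking horizon are studied by Scott and Du \cite{SD}. For translation invariant operators the optimal boundary regularity is $C^s$; see \cite{RS1} and, for general kernels, \cite{GR}.

Dipierro, Ros-Oton, Valdinoci and Weidner \cite{DRVW} showed that complex zeros of a Mellin symbol determine the boundary regularity in the fractional Neumann problem. Our Lemma \ref{lem:1D} is an instance of the same principle. Their abstract Liouville theorem assumes self-adjointness, so we give a direct proof. The function $\psi$ is the Laplace exponent of a L\'evy process with bounded positive jumps, and the presence of infinitely many complex roots is a known feature of such exponents, see Kuznetsov and Peng \cite{KP}. The blow-up scheme is that of Ros-Oton and Serra \cite{RS2}, extended to higher order in \cite{AR}.

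\subsection{Generalizations}

For $\gamma<\gamma_*$, the proof of Theorem \ref{thm:main} uses only the hypothesis of Theorem \ref{thm:expand} at each $z\in\p\Omega$ and, if $\gamma>2s$, the bound $[f]_{C^{\gamma-2s}(B_{d(x)/8}(x))}\le Kd(x)^{2s-2}$. In particular, $f$ may blow up like $d^{\gamma-2}$ when $\gamma<2$. We do not treat data of integer order or of order exactly $\gamma_*$. For $s=\frac12$ the global threshold is the integer $2$, and we make no claim at that endpoint.

\section{Preliminary results}

The operator commutes with rigid motions, and
\begin{equation}\label{eq:scaling}
\cL_{r^{-1}(U-z)}\bigl[u(z+r\,\cdot)\bigr]=r^2(\cL_Uu)(z+r\,\cdot).
\end{equation}
Let $M_ru(x)$ be the mean of $u$ over $\p B_r(x)$. In polar coordinates,
\begin{equation}\label{eq:means}
\cL_Uu(x)=\frac{4n(1-s)}{d_U(x)^2}\int_0^1\bigl[u(x)-M_{rd_U(x)}u(x)\bigr]\,\frac{dr}{r^{1+2s}}.
\end{equation}
For a polynomial $P$, Taylor's formula and the rotation invariance of $\nu$ give the Pizzetti-type formula
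\begin{equation}\label{eq:Pizzetti}
\cL_UP=-\sum_{j\ge1}c_j\,d_U^{2j-2}\Delta^jP,\qquad c_j=\frac1{(2j)!}\int y_n^{2j}\,d\nu,\quad c_1=1.
\end{equation}
If $\Omega$ is of class $C^\gamma$ with $\gamma\ge2$, then near $\p\Omega$ the nearest point projection is $C^{\gamma-1}$, and $\nabla d$ is the inner normal at the projected point. Hence $d\in C^\gamma(\overline{\Omega_\eta})$ for small $\eta$ (cf.\ \cite[Section 14.6]{GT}).

We use the interior estimate for the fractional Laplacian \cite[Section 2.4]{FR} in the following form. Suppose
\begin{equation}\label{eq:gain}
\beta\ge0,\qquad\text{and either}\quad0<\sigma<\beta+2s\quad\text{or}\quad\sigma=\beta+2s\notin\N.
\end{equation}
If $v\in L^\infty(\R^n)$ and $\Ds v=F$ in $B_1$ in the sense of distributions, then
\begin{equation}\label{eq:frac}
\norm[C^\sigma(B_{1/2})]{v}\le C\bigl(\norm[C^\beta(B_1)]{F}+\norm[L^\infty(\R^n)]{v}\bigr).
\end{equation}

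\begin{lem}[Interior estimates]\label{lem:int}
Assume \eqref{eq:gain} and $d_U(0)=1$. Let $w$ be bounded and continuous in $U\cap B_2$ and of class $C^{2s+}$ in $B_{1/4}$, with $\cL_Uw=F$ in $B_{1/8}$.
\begin{enumerate}
\item If $\beta\le1$, then $\norm[C^\sigma(B_{1/16})]{w}\le C\bigl(\norm[C^\beta(B_{1/8})]{F}+\norm[L^\infty(U\cap B_2)]{w}\bigr)$.
\item If $\beta>1$, then $\norm[C^\sigma(B_{1/16})]{w}\le C\bigl(\norm[C^\beta(B_{1/8})]{F}+\norm[C^\beta(U\cap B_2)]{w}\bigr)$, where $C$ depends also on $\norm[C^\beta(B_{1/8})]{d_U}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\zeta\in C_c^\infty(B_{1/4})$ equal to $1$ in $B_{1/5}$, and let $c_{n,s}$ be the normalizing constant of $\Ds$. For $x\in B_{1/8}$ the ball $B_{d_U(x)}(x)$ contains $B_{1/4}$, so
\begin{equation}\label{eq:rewrite}
c_{n,s}^{-1}\Ds(\zeta w)=C_{n,s}^{-1}d_U^{2-2s}F+\frac{|\bS^{n-1}|}{2s}d_U^{-2s}w+J\qquad\text{in }B_{1/8},
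\end{equation}
where
\[
J(x)=\int_{B_{d_U(x)}(x)}\frac{((1-\zeta)w)(y)}{|x-y|^{n+2s}}\,dy
=d_U(x)^{-2s}\int_{\frac1{16}<|y|<1}\frac{((1-\zeta)w)(x+d_U(x)y)}{|y|^{n+2s}}\,dy.
\]
In the first integral the kernel is smooth on the support of $1-\zeta$, and the balls at $x$ and $x'$ differ by a set of measure at most $C|x-x'|$. Hence the Lipschitz norm of $J$ is at most $C\norm[L^\infty(U\cap B_2)]{w}$. Now (1) follows by applying \eqref{eq:frac} finitely many times on shrinking balls, each step improving the regularity of the term $d_U^{-2s}w$. For (2), the second integral and the chain rule give $\norm[C^\beta(B_{1/8})]{J}\le C\norm[C^\beta(U\cap B_2)]{w}$, and \eqref{eq:frac} applies directly.
\end{proof}

\begin{lem}[Compactness]\label{lem:compact}
Suppose $d_{U_l}\to d_U$ locally uniformly in $\R^n$. Suppose that, for each $R$, the functions $w_l$ are continuous and uniformly bounded in $U_l\cap B_R$ for large $l$. On each open set $G\Subset U$, assume that $w_l\in C^{2s+}(G)$ for large $l$ and that $\cL_{U_l}w_l\to F$ uniformly, where $F$ is locally H\"older continuous. Then a subsequence converges locally uniformly in $U$ to some $w\in C^{2s+}(U)$ with $\cL_Uw=F$.
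\end{lem}

\begin{proof}
Lemma \ref{lem:int}(1) with $\beta=0$ gives equicontinuity, hence a limit $w$. Fix a point of $U$ and normalize so that it is the origin and $d_U(0)=1$. By dominated convergence, \eqref{eq:rewrite} passes to the limit in the sense of distributions. Its right side is bounded, so $w$ is H\"older continuous near $0$ by \eqref{eq:frac}. The right side is then H\"older continuous, so $w$ is $C^{2s+}$ near $0$ and the equation holds pointwise.
\end{proof}

\section{The barrier}

Let $\cU$ consist of $\R^n_+$ and all images of $\Omega$ under rigid motions and dilations. The constants in this section are uniform over $\cU$.

\begin{lem}[Super-solution]\label{lem:barrier}
For each $U\in\cU$ there is $\varphi_U\in C^\infty(U)\cap C(\overline U)$ with
\[
0\le\varphi_U\le Cd_U^{1/2},\qquad\cL_U\varphi_U\ge d_U^{-3/2}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:scaling} it suffices to treat $\R^n_+$ and $\Omega$. In $\R^n_+$ put $\tau=x_n$. In $\Omega$ let $\tau$ solve $-\Delta\tau=1$ with zero boundary values. In a $C^{1,\alpha}$ domain $\nabla\tau$ is continuous up to the boundary \cite[Theorem 8.34]{GT}, and it does not vanish there by Hopf's lemma \cite{Widman}. In both cases $\tau$ is comparable to $d_U$, and
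\[
-\Delta\sqrt\tau=\tfrac12\tau^{-1/2}(-\Delta\tau)+\tfrac14\tau^{-3/2}|\nabla\tau|^2\ge c\,d_U^{-3/2}.
\]
So for $u=\sqrt\tau$ the integrand in \eqref{eq:means} is nonnegative, and for $r\le\frac12$ the bracket is at least $cr^2d_U(x)^{1/2}$. A multiple of $\sqrt\tau$ has the required properties.
\end{proof}

\begin{lem}[Boundary decay]\label{lem:decay}
\leavevmode
\begin{enumerate}
\item Let $G\subset\Omega$ be open. If $u\in C^{2s+}(G)\cap C(\overline\Omega)$ vanishes on $\overline\Omega\setminus G$ and $|\cL_\Omega u|\le Md^{-3/2}$ in $G$, then $|u|\le M\varphi_\Omega$.
\item Let $U\in\cU$, $0\in\p U$ and $w\in C^{2s+}(U\cap B_1)\cap C(\overline{U\cap B_2})$. Suppose that $|w|\le1$, that $|\cL_Uw|\le d_U^{-3/2}$ in $U\cap B_1$, and that $|w|\le\eps$ on $\p U\cap B_2$. Then $|w|\le\eps+Cd_U^{1/2}$ in $U\cap B_{1/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Considering $\Re(e^{i\theta}u)$ and $\Re(e^{i\theta}w)$, we may assume that the functions are real. Note that $\cL_U\Psi(x)\le0$ whenever $\Psi$ attains its minimum over $B_{d_U(x)}(x)$ at $x$. For (1), it follows that $M'\varphi_\Omega\pm u$ has no negative minimum if $M'>M$.

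For (2), let $z\in\p U\cap B_{1/2}$ and
\[
\Psi=\eps+4|x-z|^2+(8n+2)\varphi_U\pm w.
\]
Then $\Psi\ge0$ on $\overline{U\cap B_2}$ outside $U\cap B_{1/2}(z)$. In $U\cap B_{1/2}(z)$ we have $d_U\le1$ and $\cL_U\Psi\ge-8n+(8n+1)d_U^{-3/2}>0$, and the balls of interaction lie in $B_2$. Hence $\Psi\ge0$. Given $x\in U\cap B_{1/4}$, take for $z$ a nearest boundary point.
\end{proof}

\section{Liouville-type results}

We write $x=(x',x_n)$ and $B_R^+=B_R\cap\R^n_+$. In this section we classify the solutions $v\in C^{2s+}(\R^n_+)\cap C(\overline{\R^n_+})$ of
\begin{equation}\label{eq:half}
\cL_{\R^n_+}v=0\quad\text{in }\R^n_+,\qquad v=0\quad\text{on }\p\R^n_+,\qquad|v(x)|\le C(1+|x|)^\gamma.
\end{equation}
The polynomials $h_\alpha$ in the statement are constructed in Lemma \ref{lem:poly}.

\begin{prop}[Liouville-type result]\label{prop:Liouville}
If $\gamma$ is admissible, every solution of \eqref{eq:half} is a linear combination of the polynomials $h_\alpha$ with $|\alpha|+1<\gamma$ and the powers $x_n^p$ with $p\in Z_\gamma$.
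\end{prop}

Let $\cP_k$ and $\cP'_k$ be the spaces of polynomials of degree at most $k$ in $x$ and in $x'$, with $\cP_{-1}=\{0\}$. On $\cP_{k-2}\times\cP_k'\times\cP_{k-1}'$, assign to a homogeneous polynomial of degree $j$ the \emph{weight} $j+2$, $j$ or $j+1$, according as it stands in the first, second or third factor.

\begin{lem}[Polynomial solutions]\label{lem:poly}
For $k\ge1$, the map
\[
T_0:\cP_k\to\cP_{k-2}\times\cP_k'\times\cP_{k-1}',\qquad T_0P=\bigl(\cL_{\R^n_+}P,\ P(\cdot,0),\ \p_nP(\cdot,0)\bigr),
\]
is bijective, and it sends homogeneous polynomials of degree $j$ to elements of weight $j$. In particular, $h_\alpha:=T_0^{-1}(0,0,(x')^\alpha)$ is homogeneous of degree $|\alpha|+1$, and $h_\alpha-(x')^\alpha x_n$ is divisible by $x_n^2$.
\end{lem}

\begin{proof}
By \eqref{eq:Pizzetti}, $T_0$ is well defined and has the stated homogeneity. The two spaces have the same dimension. If $P\ne0$ lies in the kernel, then $P=b(x')x_n^j+O(x_n^{j+1})$ with $j\ge2$ and $b\not\equiv0$. By \eqref{eq:Pizzetti}, $\cL_{\R^n_+}P=-\psi(j)b(x')x_n^{j-2}+O(x_n^{j-1})$. This is not zero, since $\psi(j)>0$.
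\end{proof}

Let $m$ be the density on $(0,1)$ of the image of $\nu$ under $y\mapsto y_n$. In polar coordinates,
\begin{equation}\label{eq:m}
m(t)=C_{n,s}\,t^{-1-2s}\int_{\{\theta\in\bS^{n-1}:\,\theta_n>t\}}\theta_n^{2s}\,d\theta,
\qquad
\psi(p)=\int_0^1\bigl[(1+t)^p+(1-t)^p-2\bigr]m(t)\,dt.
\end{equation}

\begin{lem}[Liouville in 1D]\label{lem:1D}
Let $\gamma\in\R$ and let $v=v(x_n)$ solve the first two conditions in \eqref{eq:half}, with $|v|\le C(1+x_n)^\gamma$. Then $v$ is a linear combination of the powers $x_n^p$ with $p\in Z$ and $\Re p\le\gamma$.
\end{lem}

\begin{proof}
We may assume $\gamma\ge\frac12$. Put $V(\tau)=v(e^\tau)$. By Lemma \ref{lem:decay}(2) and the growth condition,
\begin{equation}\label{eq:Vbound}
|V(\tau)|\le Ce^{\tau/2}\quad(\tau\le0),\qquad|V(\tau)|\le Ce^{\gamma\tau}\quad(\tau\ge0).
\end{equation}
The equation becomes
\[
\cA V(\tau):=\int_0^1\bigl[V(\tau+\log(1+t))+V(\tau+\log(1-t))-2V(\tau)\bigr]m(t)\,dt=0.
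\]
It is preserved by mollification in $\tau$, and the asserted space of solutions is finite dimensional. So we may assume that $V$ is smooth and that each derivative obeys \eqref{eq:Vbound}.

Using a cutoff, split $V=V_++V_-$, with $V_+$ supported in $[0,\infty)$ and $V_-$ in $(-\infty,1]$. Put $G=\cA V_+=-\cA V_-$. The first expression shows that $G=0$ for $\tau<-\log2$. For $\tau>2$, only $1-t\le e^{1-\tau}$ contributes to the second, so $G$ and all its derivatives are $O(e^{-\tau})$. Therefore $\widehat G(p)=\int_\R G(\tau)e^{-p\tau}\,d\tau$ is holomorphic in $\Re p>0$, and it decays faster than any power of $|p|$ in vertical strips. By Fubini's theorem,
\[
\psi\,\widehat{V_+}=\widehat G\quad(\Re p>\gamma),\qquad\psi\,\widehat{V_-}=-\widehat G\quad(0<\Re p<\tfrac12).
\]
Choose $\gamma'>\gamma$ so that $Z$ has no point with $\gamma<\Re p\le\gamma'$. By \eqref{eq:strip}, $|\psi(p)|\to\infty$ as $|\Im p|\to\infty$ in the strip $\frac14\le\Re p\le\gamma'$. The zeros are simple, so Fourier inversion and the residue theorem give
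\[
V(\tau)=\frac1{2\pi i}\Bigl(\int_{\Re p=\gamma'}-\int_{\Re p=1/4}\Bigr)\frac{\widehat G(p)}{\psi(p)}e^{p\tau}\,dp
=\sum_{p\in Z,\ \Re p\le\gamma}\frac{\widehat G(p)}{\psi'(p)}e^{p\tau}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Liouville}]
Let $\theta=s/2$. Every solution $v$ of the first two conditions in \eqref{eq:half} satisfies
\begin{equation}\label{eq:holder}
[v]_{C^\theta(B_R^+)}\le CR^{-\theta}\norm[L^\infty(B_{24R}^+)]{v}.
\end{equation}
Indeed, suppose $R=1$ and the norm on the right is $1$. Lemma \ref{lem:decay}(2) gives $|v|\le Cx_n^{1/2}$ in $B_3^+$, which handles pairs $x,y$ with $|x-y|\ge\max(x_n,y_n)/16$. For the other pairs, Lemma \ref{lem:int}(1) gives $[v]_{C^\theta(B_{x_n/16}(x))}\le Cx_n^{1/2-\theta}$.

For $h\perp e_n$, the difference $v(\cdot+h)-v$ is again a solution, and by \eqref{eq:holder} its supremum over $B_R^+$ is $O(R^{\gamma-\theta})$ as $R\to\infty$. Iterating, all tangential differences of order $N>\gamma/\theta$ vanish. Hence $v=\sum_{|\alpha|\le j}b_\alpha(x_n)(x')^\alpha$ for some $j$. Equivalence of norms for polynomials on $\{|x'|\le1+x_n\}$ gives $|b_\alpha|\le C(1+x_n)^{\gamma-|\alpha|}$.

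If $|\alpha|=j$, then $b_\alpha$ is a multiple of an iterated tangential difference of $v$, so Lemma \ref{lem:1D} applies to it with exponent $\gamma-j$. If $j\ge1$, then $\gamma-j<\gamma_*$. Thus $b_\alpha=c_\alpha x_n$, and $c_\alpha=0$ unless $j+1<\gamma$. Subtracting $\sum_{|\alpha|=j}c_\alpha h_\alpha$ preserves \eqref{eq:half} and lowers the degree in $x'$. After finitely many steps $j=0$, and Lemma \ref{lem:1D} concludes the proof, since $h_0=x_n$.
\end{proof}

\section{Boundary expansions}

We now prove Theorem \ref{thm:expand}. Normalize $K=1$. Choose coordinates in which $z=0$ and $\Omega$ is given near $0$ by $x_n>\phi(x')$, with $\phi(0)=0$ and $\nabla\phi(0)=0$. Write $\omega=\omega_z$. All constants and radii below are uniform in $z$.

\begin{lem}[Powers of the distance]\label{lem:dp}
If $\Omega$ is $C^{1,1}$ and $p\in Z\setminus\{1\}$, then $|\cL_\Omega d^{\,p}|\le Cd^{\,\Re p-1}$ near $\p\Omega$.
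\end{lem}

\begin{proof}
Let $\rho=d(x)$ be small and $e=\nabla d(x)$. For $|y|<1$ we have $d(x+\rho y)=\rho(1+e\cdot y)+O(\rho^2|y|^2)$. On $[0,2\rho]$ the map $t\mapsto t^p$ has Lipschitz constant at most $C\rho^{\Re p-1}$. Therefore
\[
d(x+\rho y)^p=\rho^p(1+e\cdot y)^p+O(\rho^{\Re p+1}|y|^2).
\]
By \eqref{eq:op}, $\cL_\Omega d^{\,p}(x)=-\psi(p)\rho^{p-2}+O(\rho^{\Re p-1})$, and $\psi(p)=0$.
\end{proof}

Enumerate the functions in Proposition \ref{prop:Liouville} as $v_1,\dots,v_N$, extending $x_n^p$ by zero to $\{x_n\le0\}$. Each $v_i$ is homogeneous of some degree $p_i\in\mathbb C$, with $1\le\Re p_i<\gamma$.

\begin{lem}[Approximate solutions]\label{lem:approx}
There are $r_0>0$, a polynomial $P^0$ and functions $\tilde v_1,\dots,\tilde v_N$ such that
\begin{align}
|\cL_\Omega P^0-Q|+|\cL_\Omega\tilde v_i|&\le C\omega,\qquad|\tilde v_i-v_i|\le C|x|^{\Re p_i+1}&&\text{in }\Omega\cap B_{r_0},\label{eq:approx1}\\
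|P^0|+|\tilde v_i|&\le C|x|^\gamma&&\text{on }\p\Omega\cap B_{r_0}.\label{eq:approx2}
\end{align}
If $v_i=x_n^p$ with $p\in Z_\gamma$, then $\tilde v_i=d^{\,p}$. The other $\tilde v_i$ and $P^0$ are polynomials of degree less than $\gamma$ with bounded coefficients. Moreover, for $\rho\le r_0$ and $c\in\mathbb C^N$,
\begin{equation}\label{eq:norms}
C^{-1}\sum_i|c_i|\rho^{\Re p_i}\le\Bigl\|\sum_ic_i\tilde v_i\Bigr\|_{L^\infty(\Omega\cap B_\rho)}\le C\sum_i|c_i|\rho^{\Re p_i}.
\end{equation}
\end{lem}

\begin{proof}
If $\gamma<2$, take $P^0=0$ and $\tilde v_1=v_1=x_n$. Let $\gamma>2$ and $k=\lfloor\gamma\rfloor$. Near $0$, the function $d$ is $C^\gamma$ and $d=x_n+O(|x|^2)$. By \eqref{eq:Pizzetti}, $\cL_\Omega P$ is $C^\gamma$ near $0$ for every polynomial $P$. Let $\Pi_j$ denote the Taylor polynomial of order $j$ at $0$, and define on $\cP_k$
\[
TP=\bigl(\Pi_{k-2}[\cL_\Omega P],\ \Pi_k[P(x',\phi(x'))],\ \p_nP(\cdot,0)\bigr).
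\]
If $P$ is homogeneous of degree $j$, then
\[
\cL_\Omega P-\cL_{\R^n_+}P=O(|x|^{j-1}),\qquad P(x',\phi(x'))-P(x',0)=O(|x'|^{j+1}).
\]
So $(T-T_0)P$ contains only terms of weight greater than $j$. Thus $T_0^{-1}T$ is the identity plus a bounded map that strictly raises degrees. It follows that $T$ has a bounded inverse, and that $\tilde h_\alpha=T^{-1}(0,0,(x')^\alpha)$ equals $h_\alpha$ plus terms of higher degree. We take these as the polynomial $\tilde v_i$, and put $P^0=T^{-1}(Q,0,0)$. For them, \eqref{eq:approx1} and \eqref{eq:approx2} follow from Taylor's theorem. For $\tilde v_i=d^{\,p}$ they follow from $d=x_n+O(|x|^2)$ and Lemma \ref{lem:dp}, because $\Re p-1\ge\gamma_*-1>\gamma-2$.

Finally, for small $\rho$ the set $\Omega\cap B_\rho$ contains $B_{\rho/4}(\rho e_n/2)$, and the $v_i$ are linearly independent on $B_{1/4}(e_n/2)$. By homogeneity, \eqref{eq:norms} holds with $v_i$ in place of $\tilde v_i$. The error allowed by \eqref{eq:approx1} is absorbed if $r_0$ is small.
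\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expand}]
By Lemma \ref{lem:decay}(1), $|u|\le C$. So $w=u-P^0$ satisfies $|w|\le C$ and $|\cL_\Omega w|\le C\omega$ in $\Omega\cap B_{r_0}$, and $|w|\le C|x|^\gamma$ on $\p\Omega\cap B_{r_0}$.

\medskip\noindent\textit{Step 1: Best approximation at each scale.}
Let $\rho_j=2^{-j}r_0$. Choose $c^j\in\mathbb C^N$ attaining
\[
\theta_j:=\rho_j^{-\gamma}\min_{c}\Bigl\|w-\sum_ic_i\tilde v_i\Bigr\|_{L^\infty(\Omega\cap B_{\rho_j})}.
\]
Then $\theta_j\le C2^{j\gamma}$. By \eqref{eq:norms},
\begin{equation}\label{eq:incr}
|c^0|\le C,\qquad|c_i^{j+1}-c_i^j|\le C\theta_j\rho_j^{\gamma-\Re p_i}.
\end{equation}
It suffices to prove that $\sup_j\theta_j\le C$. Indeed, $c^j$ then converges to some $c$ with $|c|\le C$ and $|c_i-c_i^j|\le C\rho_j^{\gamma-\Re p_i}$. Hence $|w-\sum c_i\tilde v_i|\le C|x|^\gamma$ near $0$. We let $P_z$ be $P^0$ plus the polynomial terms of $\sum c_i\tilde v_i$. The bound on $f-\cL_\Omega P_z$ then follows from \eqref{eq:approx1}. Away from $0$ both estimates are trivial.

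\medskip\noindent\textit{Step 2: The blow-up sequence.}
Suppose there is no uniform bound. Then there are solutions and boundary points, indexed by $l$, and integers $j_l$, such that
\[
\Theta_l:=\theta_{j_l}=\max_{j\le j_l}\theta_j\to\infty.
\]
We suppress the dependence of $w$, $\tilde v_i$, $c^j$, $\theta_j$ and the coordinates on $l$. Necessarily $r_l:=\rho_{j_l}\to0$. With $\delta=\min_i(\gamma-\Re p_i)>0$, \eqref{eq:incr} and dominated convergence give
\begin{equation}\label{eq:small}
\frac{1+|c^{j_l}|}{\Theta_l}\le\frac C{\Theta_l}+C\sum_{j\ge0}\min\Bigl(1,\frac{2^{j\gamma}}{\Theta_l}\Bigr)2^{-j\delta}\to0.
\end{equation}
On $U_l=r_l^{-1}\Omega$ define
\[
w_l(x)=\frac{\bigl(w-\sum_ic_i^{j_l}\tilde v_i\bigr)(r_lx)}{\Theta_lr_l^\gamma}.
\]
By construction,
\begin{equation}\label{eq:dist1}
\min_c\Bigl\|w_l-\sum_ic_i\tilde v_i(r_l\,\cdot)\Bigr\|_{L^\infty(U_l\cap B_1)}=1.
\end{equation}
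For $j\le j_l$, summing \eqref{eq:incr} gives $|c_i^{j_l}-c_i^j|\le C\Theta_l\rho_j^{\gamma-\Re p_i}$. With \eqref{eq:norms} this yields
\begin{equation}\label{eq:growth}
\norm[L^\infty(U_l\cap B_R)]{w_l}\le CR^\gamma\qquad\text{for }1\le R\le r_0/r_l.
\end{equation}

\medskip\noindent\textit{Step 3: Passing to the limit.}
Fix $R$. By \eqref{eq:scaling}, Lemma \ref{lem:approx} and \eqref{eq:small}, we have $|\cL_{U_l}w_l|\le o(1)d_{U_l}^{-3/2}$ in $U_l\cap B_R$, and $|w_l|\le o(1)$ on $\p U_l\cap B_R$. Lemma \ref{lem:decay}(2), rescaled, gives
\[
|w_l|\le o(1)+C_Rd_{U_l}^{1/2}\qquad\text{in }U_l\cap B_R.
\]
Also $d_{U_l}\to(x_n)_+$ locally uniformly. By Lemma \ref{lem:compact} and \eqref{eq:growth}, a subsequence of $w_l$ converges locally uniformly in $\R^n_+$ to a solution $v$ of \eqref{eq:half}. By Proposition \ref{prop:Liouville}, $v=\sum b_iv_i$. The last display and the vanishing of $v_i$ on $\{x_n=0\}$ show that $\|w_l-\sum b_iv_i\|_{L^\infty(U_l\cap B_1)}\to0$. But \eqref{eq:approx1} gives $|r_l^{-p_i}\tilde v_i(r_l\,\cdot)-v_i|\le Cr_l$ in $U_l\cap B_1$. This contradicts \eqref{eq:dist1}.
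\end{proof}

\section{Proof of the higher regularity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (3), decrease $\gamma$ so that it is admissible and $\gamma_*<\gamma<\gamma_*+2s$. In the other cases $\gamma$ is already admissible. Put
\[
\bar\gamma=\min(\gamma,\gamma_*),\qquad\beta=(\gamma-2s)_+<\bar\gamma.
\]
Then \eqref{eq:gain} holds with $\sigma=\bar\gamma$. The harmonic extension of $g$ is bounded in $C^\gamma(\overline\Omega)$ by $CK$, by classical Schauder theory \cite[Theorems 8.34, 6.14 and 6.19]{GT}. By \eqref{eq:means} it is annihilated by $\cL_\Omega$. So we may assume $g=0$ and $K=1$. Since $\beta>\gamma-2$, Theorem \ref{thm:expand} applies at every $z\in\p\Omega$, and gives
\begin{equation}\label{eq:point}
|u-P_z|\le C|x-z|^{\bar\gamma},\qquad|f-\cL_\Omega P_z|\le C\omega_z.
\end{equation}

\medskip\noindent\textit{Step 1: The rescaled equation.}
For $x\in\Omega$ near $\p\Omega$, let $\bar x$ be a nearest boundary point and $\rho=d(x)$. On $U_x=\rho^{-1}(\Omega-x)$ put
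\[
W_x(y)=\rho^{-\bar\gamma}(u-P_{\bar x})(x+\rho y),\qquad
F_x(y)=\cL_{U_x}W_x(y)=\rho^{2-\bar\gamma}(f-\cL_\Omega P_{\bar x})(x+\rho y).
\]
By \eqref{eq:point}, $|W_x|\le C$ in $U_x\cap B_2$ and $|F_x|\le C$ in $B_{1/8}$. The function $d$ is $C^\beta$ near $\p\Omega$: in case (1) because $\beta\le1$, and otherwise because $\Omega$ is $C^{\max(\gamma,2)}$. By \eqref{eq:Pizzetti}, $f-\cL_\Omega P_{\bar x}$ is bounded in $C^\beta$ there. If $\beta>0$, it follows that $[F_x]_{C^\beta(B_{1/8})}\le C\rho^{2-\bar\gamma+\beta}\le C$. By interpolation,
\begin{equation}\label{eq:Fx}
\norm[C^\beta(B_{1/8})]{F_x}+\norm[C^\beta(B_{1/8})]{d_{U_x}}\le C.
\end{equation}

\medskip\noindent\textit{Step 2: From interior balls to the boundary.}
For $0<\sigma\le\bar\gamma$ consider the following two statements.
\begin{itemize}
\item[$(\mathrm I_\sigma)$] $\norm[C^\sigma(B_{1/16})]{W_x}\le C$ whenever $d(x)$ is small enough.
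\item[$(\mathrm{II}_\sigma)$] $r^{-\bar\gamma}(u-P_z)(z+r\,\cdot)$ is bounded in $C^\sigma(B_1\cap r^{-1}(\Omega-z))$, uniformly in $z\in\p\Omega$ and small $r$.
\end{itemize}
We claim that $(\mathrm I_\sigma)$ implies $(\mathrm{II}_\sigma)$. Write $\sigma=k+\alpha$ with $\alpha\in(0,1]$, and let $x\in\Omega\cap B_r(z)$. By \eqref{eq:point}, the polynomial $P_{\bar x}-P_z$ is $O(r^{\bar\gamma})$ on $\Omega\cap B_r(z)$, which contains a ball of radius $r/4$. Hence
\begin{equation}\label{eq:polydiff}
|D^j(P_{\bar x}-P_z)|\le Cr^{\bar\gamma-j}\quad\text{in }B_r(z),\qquad j\ge0.
\end{equation}
By $(\mathrm I_\sigma)$, $|D^j(u-P_{\bar x})(x)|\le Cd(x)^{\bar\gamma-j}$ for $j\le k$. Therefore
\begin{equation}\label{eq:sup}
|D^j(u-P_z)|\le Cr^{\bar\gamma-j}\quad\text{in }\Omega\cap B_r(z),\qquad j\le k.
\end{equation}
Now let $y\in\Omega\cap B_r(z)$ and $h=|x-y|$. Consider the increment of $D^k(u-P_{\bar x})$ between $x$ and $y$. If $h<d(x)/16$, it is at most $Cd(x)^{\bar\gamma-\sigma}h^\alpha$ by $(\mathrm I_\sigma)$. Otherwise $x,y\in B_{18h}(\bar x)$, and it is at most $Ch^{\bar\gamma-k}$ by \eqref{eq:sup} applied in that ball. Both bounds are at most $Cr^{\bar\gamma-\sigma}h^\alpha$. By \eqref{eq:polydiff} the same holds for $D^k(u-P_z)$, which proves the claim.

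\medskip\noindent\textit{Step 3: Iteration.}
In case (1), Lemma \ref{lem:int}(1) and \eqref{eq:Fx} give $(\mathrm I_\gamma)$, hence $(\mathrm{II}_\gamma)$. This is the estimate near $\p\Omega$. In the rest of $\Omega$ it follows from Lemma \ref{lem:int}(1) applied to $u$.

In cases (2) and (3), choose $1=\beta_0<\beta_1<\dots<\beta_L=\beta$ with gaps less than $2s$, and put $\beta_{L+1}=\bar\gamma$. Lemma \ref{lem:int}(1) gives $(\mathrm I_{\beta_1})$. Suppose $(\mathrm I_{\beta_j})$ holds for some $1\le j\le L$. Then $(\mathrm{II}_{\beta_j})$, with $z=\bar x$ and $r=3d(x)$, bounds $W_x$ in $C^{\beta_j}(U_x\cap B_2)$. Lemma \ref{lem:int}(2) and \eqref{eq:Fx} then give $(\mathrm I_{\beta_{j+1}})$. After finitely many steps we reach $(\mathrm{II}_{\bar\gamma})$, which is the asserted estimate.
\end{proof}

\section{Existence and sharpness}

Existence in $C^{1,1}$ domains was obtained in \cite{Chan} by Perron's method. The following short argument covers our setting.

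\begin{prop}[Existence]\label{prop:exist}
Suppose that $f$ is locally H\"older continuous in $\Omega$, that $d^{3/2}f$ is bounded, and that $g\in C(\p\Omega)$. Then \eqref{eq:main} has a unique solution.
\end{prop}

\begin{proof}
Subtracting a harmonic function, we may assume $g=0$. Uniqueness follows from Lemma \ref{lem:decay}(1). Let $G\Subset\Omega$ be smooth and open, and let $X$ be the space of continuous functions on $\R^n$ that vanish outside $G$. For $u\in X$, the equation $\cL_\Omega u=f$ in $G$ reads
\[
c_{n,s}^{-1}\Ds u=\mathcal Ku+C_{n,s}^{-1}d^{2-2s}f,\qquad\mathcal Ku(x)=\int_{|y|>d(x)}\frac{u(x)-u(x+y)}{|y|^{n+2s}}\,dy.
\]
The map $\mathcal K:X\to L^\infty(G)$ is bounded. The Green operator of $\Ds$ in $G$ maps $L^\infty(G)$ boundedly into $X\cap C^s(\R^n)$ \cite[Proposition 1.1]{RS1}, hence compactly into $X$. Any solution in $X$ is thus $C^s$, so $\mathcal Ku$ is H\"older continuous and $u\in C^{2s+}(G)$ by \eqref{eq:frac}. Lemma \ref{lem:decay}(1) gives $|u|\le\varphi_\Omega\sup d^{3/2}|f|$. In particular the homogeneous problem has only the zero solution, and the Fredholm alternative yields a solution in $G$. Let $G$ exhaust $\Omega$ and apply Lemma \ref{lem:compact}. The limit is bounded by a multiple of $\varphi_\Omega$, so it vanishes continuously on $\p\Omega$.
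\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $p_*\in Z$ with $\Re p_*=\gamma_*$, and an admissible $\gamma>\gamma_*$. Let $x_0$ be a maximum point of $d$, and $R=d(x_0)$. Then $d$ is not differentiable at $x_0$, since it decreases with unit slope towards a nearest boundary point. Define
\[
\Lambda(u)=2n\bigl(u(x_0)-M_Ru(x_0)\bigr)-R^2\cL_\Omega u(x_0).
\]

\medskip\noindent\textit{Step 1: The choice of $f$.}
Take a real function $u_0$, smooth in $\Omega$, that equals $\Re d^{\,p_*}$ near $\p\Omega$. We may assume $\Lambda(u_0)\ne0$. Indeed, $\Lambda$ is positive on every nonzero, nonnegative function in $C_c^\infty(B_R(x_0)\setminus\{x_0\})$, and we may add such a function to $u_0$. The function $f_0=\cL_\Omega u_0$ is continuous in $\Omega$. By Lemma \ref{lem:dp}, $f_0=O(d^{\gamma_*-1})=o(d^{\gamma-2})$ at $\p\Omega$. So for any $\eps>0$ there is a real $f\in C_c^\infty(\Omega)$ with $|f-f_0|\le\eps d^{\gamma-2}$. Let $u$ be the corresponding solution with $g=0$.

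By Lemma \ref{lem:decay}(1), $|\Lambda(u-u_0)|\le C\eps$. Theorem \ref{thm:expand} applies to $u-u_0$ at every $z\in\p\Omega$, with $Q=0$ and $K=\eps$. For small $\eps$ we conclude that $\Lambda(u)\ne0$, and that along the inner normal $\mathbf n$ at each $z\in\p\Omega$,
\begin{equation}\label{eq:normal}
u(z+t\mathbf n)=q_z(t)+\sum_{p\in Z_\gamma}a_p(z)t^p+O(t^\gamma),\qquad|a_{p_*}(z)|\ge\tfrac14,
\end{equation}
with $q_z$ a polynomial.

\medskip\noindent\textit{Step 2: The boundary.}
Suppose $u$ is $C^\sigma$ up to the boundary near $z$, with $\gamma_*<\sigma<\gamma$. Subtracting the Taylor polynomial in \eqref{eq:normal}, we find a polynomial $q$ of degree less than $\gamma$ such that $q(t)+\sum a_p(z)t^p=O(t^\sigma)$. Distinct powers of $t$ are linearly independent. By scaling, the supremum of the modulus of this function over $(0,r)$ is therefore at least $c|a_{p_*}(z)|r^{\gamma_*}$. This is a contradiction as $r\to0$, which proves (1).

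\medskip\noindent\textit{Step 3: The interior.}
Suppose $u$ is $C^\sigma$ near $x_0$, with $\sigma>1+2s$. By Theorem \ref{thm:main}(1), $u$ has a continuously differentiable extension to $\R^n$. Put
\[
H(x,r)=C_{n,s}r^{2s-2}\,\PV\int_{B_r}\frac{u(x)-u(x+y)}{|y|^{n+2s}}\,dy-f(x).
\]
Since $\nabla u$ is $C^{2s+}$ near $x_0$, the function $H$ is continuously differentiable near $(x_0,R)$. A direct computation gives
\[
\p_rH(x_0,R)=2(1-s)R^{-3}\Lambda(u)\ne0.
\]
The equation says that $H(x,d(x))=0$, and $d$ is continuous. By the implicit function theorem, $d$ is differentiable at $x_0$. This contradiction proves (2).
\end{proof}

\appendix

\section{The zeros of the auxiliary function}\label{app:psi}

Here we prove Proposition \ref{prop:zeros}, using only \eqref{eq:psi} and \eqref{eq:m}. The function $\psi$ is holomorphic in $\Re p>0$, and $\psi(\bar p)=\overline{\psi(p)}$. The density $m$ is positive and continuous, and $t\,m(t)$ is non-increasing. Moreover $\int_0^1t^2m\,dt=1$, and $\int_0^rt^2m\,dt\ge\frac12\int_{B_r}y_n^2\,d\nu=r^{2-2s}$ for $r\le1$. For $a>0$ and $|b|\ge1$ it follows that
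\begin{equation}\label{eq:strip}
\psi(a)-\Re\psi(a+ib)\ge\int_0^{1/|b|}\bigl[1-\cos(b\log(1+t))\bigr]m(t)\,dt\ge c|b|^{2s},
\end{equation}
with an absolute constant $c>0$.

\subsection{Location of the zeros}

\begin{lem}[A zero-free strip]\label{lem:four}
The only positive zero of $\psi$ is $p=1$, and it is simple. There is no other zero with $0<\Re p\le4$.
\end{lem}

\begin{proof}
On $(0,\infty)$ the function $\psi$ is strictly convex, and $\psi(0+)=\psi(1)=0$. This gives the first assertion. Now let $p=a+ib$ with $0<a\le4$ and $b>0$. Put $\mu(t)=\int_t^1m$ for $t<1$, and $\mu(t)=0$ for $t\ge1$. Integrating by parts,
\[
\frac{\psi(p)}p=\int_0^1\bigl[(1+t)^{p-1}-(1-t)^{p-1}\bigr]\mu(t)\,dt.
\]
Take imaginary parts, and substitute $1\pm t=e^{\pm\tau}$ in the two terms. This gives
\[
\Im\frac{\psi(p)}p=\int_0^\infty W(\tau)\sin(b\tau)\,d\tau,\qquad W(\tau)=e^{a\tau}\mu(e^\tau-1)+e^{-a\tau}\mu(1-e^{-\tau}).
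\]
The function $W$ is positive and continuous. If it is strictly decreasing, then the integral is positive, by the classical pairing of consecutive half-periods. Monotonicity is clear for $\tau\ge\log2$. For $\tau<\log2$ write $x=e^\tau=1+t$, so that $1-e^{-\tau}=t/x$ and
\[
W'(\tau)=x^a\bigl[a\mu(t)-xm(t)\bigr]-x^{-a}\bigl[a\mu(t/x)+x^{-1}m(t/x)\bigr].
\]
We have $\mu(t/x)\ge\mu(t)$. Since $t\,m(t)$ is non-increasing, also $x^{-1}m(t/x)\ge m(t)$ and $\mu(t)\le m(t)\,t\log(1/t)\le m(t)/e$. As $a\le4$ and $4/e<\frac32$,
\[
\frac{W'(\tau)}{x^am(t)}\le\frac ae(1-x^{-2a})-x-x^{-2a}\le\frac32-x-\frac52x^{-8}\le\frac32-\frac98\,20^{1/9}<0.\qedhere
\]
\end{proof}

\begin{lem}[Existence of complex zeros]\label{lem:infinite}
The set $Z$ is infinite and has finitely many points in each vertical strip. Moreover, $\gamma_*\to\infty$ as $s\to1$.
\end{lem}

\begin{proof}
Finiteness in strips follows from \eqref{eq:strip} and Lemma \ref{lem:four}. Suppose that $\psi$ has no zero in $\Re p\ge A$, for some $A\ge2$. Taylor's formula gives $|\psi(p)|\le|p|^22^{\Re p}$ there. So
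\[
h(p)=\log\frac{|p|^22^{\Re p}}{|\psi(p)|}
\]
is nonnegative and harmonic near this closed half plane. By the Herglotz representation, $h$ is the Poisson integral of its boundary values plus $c_0(\Re p-A)$, for some $c_0\ge0$. Since $m>0$ on $(0,1)$, we have $\psi(a)^{1/a}\to2$ as $a\to\infty$. Thus $h(a)=o(a)$ and $c_0=0$. By \eqref{eq:strip}, $h\le2\log|p|+C$ on the line $\Re p=A$. The same bound then holds in the half plane, because $\log|p|$ is the Poisson integral of its own boundary values. Hence $\psi(a)\ge c2^a$ for $a\ge A$. On the other hand, for integers $a\ge2$ the binomial theorem gives $0\le(1+t)^a+(1-t)^a-2\le2^at^2$. By dominated convergence, $2^{-a}\psi(a)\to0$ along the integers. This contradiction shows that $Z$ is infinite.

Finally, fix $A>4$. By \eqref{eq:strip}, the zeros with $4\le\Re p\le A$ stay in a fixed compact set for $s\ge\frac12$. As $s\to1$, the probability measure $t^2m(t)\,dt$ concentrates at $0$, so $\psi(p)\to p(p-1)$ uniformly on that set. Hence there are no such zeros for $s$ close to $1$.
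\end{proof}

\subsection{Simplicity of the zeros}

For $N\ge1$ and $\Re p>0$, let $\Phi_N(p)$ be the mean of $(1+\theta_1)^p$ over $\theta\in\bS^{N-1}$. By the Beta integral,
\begin{equation}\label{eq:Phi}
\Phi_N(p)=2^{p+N-2}\,\frac{\Gamma(\frac N2)\,\Gamma(p+\frac{N-1}2)}{\sqrt\pi\,\Gamma(p+N-1)}.
\end{equation}
Write $\Phi=\Phi_n$. We show that $|\Phi|>1$ at each non-real zero of $\psi$, and that this is incompatible with $\psi'=0$.

\begin{lem}\label{lem:big}
If $\psi(p)=0$ and $\Re p>1$, then $|\Phi(p)|>1$.
\end{lem}

\begin{proof}
In \eqref{eq:psi}, expand $|y|^{-n-2s}=(1-(1-|y|^2))^{-n/2-s}$ as a power series in $1-|y|^2$. Its coefficients are positive. The measure $(1-|y|^2)^k\,dy$ on $B_1$ is a multiple of the projection of the uniform measure on $\bS^{n+2k+1}$. By dominated convergence,
\begin{equation}\label{eq:series}
\psi(p)=\sum_{k\ge0}w_k\bigl(\Phi_{n+2k+2}(p)-1\bigr),\qquad w_k>0.
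\end{equation}
Put $V=p(p-1)$ and $S_N=N^2+N(2p-1)$. By \eqref{eq:Phi}, $\Phi_{N+2}(p)/\Phi_N(p)=S_N/(S_N+V)$. Now
\[
\frac{|S_N+V|^2-|S_N|^2}{N^2}=\frac{|V|^2}{N^2}+\frac2N\Bigl(|p|^2(\Re p-1)+|p-1|^2\Re p\Bigr)+2\Re V
\]
is decreasing in $N$. So the sequence $|\Phi_{n+2k}(p)|$, $k\ge0$, first decreases and then increases, where either phase may be absent. Its limit is $1$, because $\theta_1$ concentrates at $0$ in high dimension.

If $|\Phi(p)|\le1$, then all terms of this sequence are at most $1$. The real part of \eqref{eq:series} then forces $\Phi_{n+2k+2}(p)=1$ for every $k\ge0$. This is impossible, since $V\ne0$.
\end{proof}

Let $\kappa(y)=\pi/(2\cosh^2\pi y)$, and write $\langle G\rangle=\int_\R G(y)\kappa(y)\,dy$. Then $\kappa$ is an even probability density, $\langle|y|\rangle=(\log2)/\pi$, and $\kappa(y)\le2\pi e^{-2\pi|y|}$. Suppose $F$ is holomorphic and of polynomial growth near the strip $\{w+\zeta:|\Re\zeta|\le\frac12\}$. Integrating $\pi^2F(w+\zeta)/\sin^2\pi\zeta$ over the boundary of the strip gives
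\begin{equation}\label{eq:inversion}
F'(w)=\bigl\langle F(w+\tfrac12+iy)-F(w-\tfrac12+iy)\bigr\rangle.
\end{equation}
We also use two forms of the Schwarz--Pick lemma. If $F$ is holomorphic with positive real part in $\Re w>c$, and real on the real axis, then
\begin{equation}\label{eq:Pick}
|F'(w)|\le\frac{\Re F(w)}{\Re w-c},\qquad|F(w)|\le\frac{|w-c|}{\Re w-c}\Re F(w).
\end{equation}
The second inequality comes from comparing the points $w$ and $\bar w$.

\begin{lem}[Logarithmic derivatives]\label{lem:logder}
Let $\rho(w)=\Gamma(w-2s)/\Gamma(w+1)$, $\lambda=\Phi'/\Phi$ and $\xi=-\rho'/\rho$.
\begin{enumerate}
\item For $\Re w>\frac12$ we have $0<|\lambda|^2\le\Re\lambda$. In particular, $\Re\lambda\le1$ and $|\Im\lambda|\le\frac12$.
\item For $\Re w\ge\frac92$ we have $|\xi|\le4/|w-\frac12|\le1$ and $|\xi'|\le\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Phi(v+1)/\Phi(v)=(2v+n-1)/(v+n-1)$ and $\rho(v)/\rho(v+1)=(v+1)/(v-2s)$. Apply \eqref{eq:inversion} to $\log\Phi$ and $\log\rho$. With $v=w-\frac12+iy$, this gives
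\[
\lambda(w)=\Bigl\langle\int_1^2\frac{dt}{t+(n-1)/v}\Bigr\rangle\quad(\Re w>\tfrac12),\qquad
\xi(w)=\Bigl\langle\int_{-2s}^1\frac{dt}{v+t}\Bigr\rangle\quad(\Re w>\tfrac52).
\]
The first denominator has real part at least $1$. So the integrand lies in the convex set $\{\zeta:0<|\zeta|^2\le\Re\zeta\}$, which proves (1).

The second formula shows that $\Re\xi>0$ for $\Re w>\frac52$. If $\Re w\ge\frac92$, then $\Re v\ge4$. Hence $|v|/|v+t|$ is at most $4/(4+t)$ for $t\in[-2,0]$, and at most $1$ for $t\ge0$. Also $|w-\frac12|\le|v|(1+|y|/4)$. Therefore
\[
|w-\tfrac12|\,|\xi(w)|\le(1+4\log2)\Bigl(1+\frac{\log2}{4\pi}\Bigr)<4.
\]
The bound on $\xi'$ follows from \eqref{eq:Pick} with $c=\frac52$.
\end{proof}

\begin{lem}[Simplicity]\label{lem:simple}
If $\psi(p)=0$ and $\Re p\ge4$, then $\psi'(p)\ne0$.
\end{lem}

\begin{proof}
\textit{Step 1: A formula for the derivative.}
Let $\Phi(w,r)$ be the mean of $(1+r\theta_1)^w$ over $\bS^{n-1}$. Then
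\[
\psi(w)=4n(1-s)\int_0^1\bigl(\Phi(w,r)-1\bigr)\frac{dr}{r^{1+2s}},\qquad r\,\p_r\Phi(w,r)=w\bigl(\Phi(w,r)-\Phi(w-1,r)\bigr).
\]
For $\Re w>1$, an integration by parts gives
\[
(w-2s)\psi(w)-w\psi(w-1)=4n(1-s)\bigl(\Phi(w)-1\bigr).
\]
Hence $\chi(w)=\psi(w)\Gamma(w+1-2s)/\Gamma(w+1)$ satisfies, for $\Re w>2$,
\[
\chi(w)-\chi(w-1)=4n(1-s)\rho(w)\bigl(\Phi(w)-1\bigr).
\]
Put $q=p+\frac12$, $E(y)=\Phi(q+iy)/\Phi(q)$ and $R(y)=\rho(q+iy)/\rho(q)$. By \eqref{eq:inversion},
\begin{equation}\label{eq:chi}
\chi'(p)=4n(1-s)\rho(q)\bigl[\Phi(q)\langle RE\rangle-\langle R\rangle\bigr].
\end{equation}
Since $\psi(p)=0$, it suffices to show that $\chi'(p)\ne0$.

\medskip\noindent\textit{Step 2: Bounds on $E$ and $R$.}
Let $L=\Re\lambda(q)\in(0,1]$ and $k=4/|q-\frac12|\le1$. By \eqref{eq:Pick} with $c=\frac12$, we have $|\lambda(q)|\le L/k$, and $|\lambda'|\le\frac14\Re\lambda$ on the line $q+i\R$. Together with Lemma \ref{lem:logder}, this gives at the point $q+iy$
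\[
\Re\lambda\le Le^{|y|/4},\qquad|\lambda|\le\frac Lke^{|y|/4},\qquad|\xi|\le\min\bigl(1,ke^{|y|/4}\bigr).
\]
Now $E'=i\lambda E$ and $R'=-i\xi R$, so $|E|\le e^{|y|/2}$ and $|R|\le e^{|y|}$. Using also $|\lambda'|+|\lambda|^2\le\frac54\Re\lambda$ and $|\xi'|+|\xi|^2\le\frac32$, we get
\[
|E'|\le\frac Lke^{3|y|/4},\qquad|E''|\le\frac54Le^{3|y|/4},\qquad|R'|\le ke^{5|y|/4},\qquad|R''|\le\frac32e^{|y|}.
\]
If $G(0)=1$ and $|G''|\le Ae^{c|y|}$ with $0<c<2\pi$, then, as $\kappa$ is even,
\[
|\langle G\rangle-1|\le4\pi A\int_0^\infty e^{-2\pi y}\,\frac{e^{cy}-1-cy}{c^2}\,dy=\frac A{\pi(2\pi-c)}.
\]
Thus $|\langle R\rangle-1|\le0.1$ and $|\langle E\rangle-1|\le0.08L$. The bounds on the first derivatives give
\begin{align*}
\bigl\langle|R-1|\,|E-1|\bigr\rangle
&\le4\pi L\int_0^\infty e^{-2\pi y}\,\frac{e^{5y/4}-1}{5/4}\cdot\frac{e^{3y/4}-1}{3/4}\,dy\\
&=\frac{2(4\pi-2)L}{(2\pi-\frac54)(2\pi-\frac34)(2\pi-2)}\le0.18L.
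\end{align*}
Since $RE-R=(R-1)(E-1)+(E-1)$ and $|\langle R\rangle|\ge0.9$, we conclude that
\begin{equation}\label{eq:loss}
|\langle RE\rangle|\ge|\langle R\rangle|-0.26L\ge\bigl(1-\tfrac3{10}L\bigr)|\langle R\rangle|.
\end{equation}

\medskip\noindent\textit{Step 3: Conclusion.}
On the segment $[p,q]$, \eqref{eq:Pick} gives $|\lambda'|\le\frac27\Re\lambda$. Hence $\Re\lambda\ge Le^{-1/7}\ge\frac67L$ there. By Lemma \ref{lem:big},
\[
|\Phi(q)|\ge|\Phi(p)|\,e^{3L/7}>1+\tfrac37L.
\]
Finally, $(1+\frac37L)(1-\frac3{10}L)=1+\frac9{70}L(1-L)\ge1$. With \eqref{eq:loss} this shows that $|\Phi(q)\langle RE\rangle|>|\langle R\rangle|$. By \eqref{eq:chi}, $\chi'(p)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zeros}]
Combine Lemmas \ref{lem:four}, \ref{lem:infinite} and \ref{lem:simple}.
\end{proof}

\end{document}
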